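# The Supersaturation Threshold for Color-Critical Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be color-critical. Pikhurko and Yilma proved that adding $q$ edges to the Turán graph minimizes the number of copies of $F$ whenever $q/n$ is a small enough constant. They found the optimal constant $c_1(F)$ for several families of graphs.

We give a formula for $c_1(F)$ that holds for every color-critical $F$, unless one of two explicit exact ties occurs. We also show that no computable formula covers all graphs: it is undecidable whether a given 4-chromatic color-critical graph has $c_1(F)=1/2$ or $c_1(F)\ge 2/3$.

*Keywords:* Color-Critical Graph, Supersaturation, Turán Function, Undecidability

## 1. Introduction

Let $\mathrm{ex}(n,F)$ be the largest size of an $n$-vertex graph with no copy of $F$. The supersaturation problem asks for $h_F(n,q)$, the least number $\#F(H)$ of copies of $F$ in a graph $H$ with $n$ vertices and $\mathrm{ex}(n,F)+q$ edges. Let $\mathcal H_F(n,q)$ be the set of graphs that attain this minimum.

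Throughout, $r\ge2$ and $F$ is *$r$-critical*: $\chi(F)=r+1$ and $\chi(F-e)=r$ for some edge $e$. Simonovits [12] showed that, for large $n$, the Turán graph $T_r(n)$ is the only largest $F$-free graph. Let $\mathcal T_r(n,q)$ consist of the graphs obtained by adding $q$ edges to $T_r(n)$, and let $t_F(n,q)$ be the minimum of $\#F$ over this set. We study

$$c_1(F)=\liminf_{n\to\infty}\frac1n\max\{q:\ h_F(n,q')=t_F(n,q')\text{ for all }q'\le q\}.$$

Lovász and Simonovits [8] proved that $c_1(K_{r+1})=1/r$, answering a question of Erdős [3]. Mubayi [10] proved that $h_F(n,q)\ge q\,t_F(n,1)$ for every $r$-critical $F$ when $q/n$ is small. Pikhurko and Yilma [11] then showed that $c_1(F)>0$.

Their bound uses positive parameters $\pi_F$ and $\rho_F\le\hat\rho_F$, recalled in Section 2. Call $F$ *exceptional* if one of its components is $K_{r+1}$ or (for $r=2$) an odd cycle, and all other components are $r$-colorable.

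**Theorem 1.1** (Pikhurko and Yilma [11, Theorems 3.5 and 3.12]). *If $F$ is exceptional, then $c_1(F)\ge1/r$. Otherwise $\min(\pi_F,\rho_F)\le c_1(F)\le\hat\rho_F$.*

They computed $c_1(F)$ for some families, showed that the lower bound can be strict, and suggested that a general formula may be hard to find. Positivity of the threshold has since been extended to further graphs by Ma and Yuan [9] and to hypergraph expansions by Zhang, Liu, Hong, Wang and Hu [13]. To our knowledge, Theorem 1.1 is still the best general result on its value.

In Section 2 we read off three rational numbers $z,\lambda,\mu$, with $\lambda,\mu\ge0$, from the $r$-colorings of $F$ that have at most two monochromatic edges. For $s\ge0$ put

$$g_F(s)=|z|s-\frac{\lambda}{2}s^2-2\mu\sum_{j\ge0}\max(s-2j-1,\,0),$$

$$\sigma_F=\frac1{2r}\inf\{s:g_F(s)\ge2\},\qquad \hat\sigma_F=\frac1{2r}\inf\{s:g_F(s)>2\},$$

where $\inf\emptyset=\infty$. Since $g_F$ is concave and $g_F(0)=0$, we have $\sigma_F=\hat\sigma_F$ unless $\max g_F=2$.

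**Theorem 1.2.** *If $F$ is exceptional, then $c_1(F)=1/r$. Otherwise*
$$\min(\sigma_F,\rho_F)\le c_1(F)\le\min(\hat\sigma_F,\hat\rho_F),$$
*and $\mathcal H_F(n,q)\subseteq\mathcal T_r(n,q)$ whenever $c<\min(\sigma_F,\rho_F)$, $q\le cn$ and $n\ge n_0(c,F)$. In particular, if $\max g_F\ne2$ and $\rho_F=\hat\rho_F$, then*
$$c_1(F)=\min(\sigma_F,\rho_F).$$

The bound $\pi_F$ of Theorem 1.1 is what remains of $\sigma_F$ when only the term $|z|s$ of $g_F$ is kept. On the way we determine $h_F(n,q)$ within $o(n^{|V(F)|-2})$, which is less than the cost of one extra edge, for non-exceptional $F$ and bounded $q/n$ below $\rho_F$ (Theorem 3.1).

It is natural to ask for a formula with no hypothesis on ties. No computable one exists.

**Theorem 1.3.** *There is an algorithm that turns a finite set of Wang tiles into a 3-critical graph $F$ with $\rho_F=\infty$ such that $c_1(F)=1/2$ if the tiles tile some torus, and $c_1(F)\ge2/3$ otherwise. Consequently, no algorithm computes $c_1(F)$, even within an additive error of $1/20$.*

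For other undecidable extremal problems, see Hatami and Norine [6] and Li and Liu [7].

The graphs in Theorem 1.3 have $\max g_F=2$. The other tie also occurs, which refutes the possibility, raised in [11, Section 2], that $\rho_F=\hat\rho_F$ always holds.

**Theorem 1.4.** *There is a 2-critical graph $F$ with $\rho_F=1/8$ and $\hat\rho_F=\infty$.*

In the tied cases we have in general only the two bounds of Theorem 1.2. We do not know whether $c_1$ is computable for 2-critical graphs.

Section 2 defines the parameters. Section 3 proves Theorem 1.2. Section 4 gives examples and proves Theorems 1.3 and 1.4. A short glossary follows.

## 2. Parameters

Let $f=|V(F)|$, let $\mathrm{Aut}(F)$ be the number of automorphisms of $F$, and let $(x)_k$ be the falling factorial. A *coloring* is any map $V(F)\to[r]$, not necessarily proper. We count colorings according to their monochromatic edges:

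- $A$ is the number with exactly one such edge, which has color 1;
- $C$ is the number with exactly two, adjacent and of color 1;
- $S$ is the number with exactly two, disjoint and both of color 1;
- $D$ is the number with exactly two, one of color 1 and one of color 2.

Let $z$ be the average of $f_1-f_2-2$ over the colorings counted by $A$, where $f_i$ is the number of vertices of color $i$. Put

$$\kappa=\frac{2S-D}{2A},\qquad \omega=\frac CA,\qquad \lambda=\max(\kappa,0),\qquad \mu=\max\big(0,\min(\omega,\omega+\kappa)\big).$$

In this notation, $\pi_F=1/(r|z|)$.

Let $N=n/r$. The number of copies of $F$ in the complete $r$-partite graph $K(V_1,\dots,V_r)$ with one edge added inside $V_1$ is a polynomial in the part sizes. Its value when all sizes equal $N$ is
$$c^*=(2A/\mathrm{Aut}(F))N^{f-2}+O(N^{f-3}).$$
Suppose that $|V_i|=N+a_i$, where $\sum a_i=0$. By Taylor's formula and symmetry, as in [11, Lemma 2.2], an edge added inside $V_i$ creates

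$$c^*\Big(1+\frac{za_i}{N}+O\Big(\frac{1+\|\boldsymbol a\|^2}{N^2}\Big)\Big)\tag{1}$$

copies of $F$.

A vertex $u$ is *critical* if $\chi(F-u)=r$. For $\boldsymbol\eta\in[0,1]^r$ let

$$Q_F(\boldsymbol\eta)=\frac1{2A}\sum_{u}\sum_{\chi}\prod_{i=1}^r\eta_i^{y_i}.$$

Here $u$ runs over the critical vertices, $\chi$ runs over the proper $r$-colorings of $F-u$, and $y_i$ is the number of neighbors of $u$ with color $i$. This is a rescaling of the polynomial $P_F$ of [11].

For non-exceptional $F$, the parameter $\rho_F$ is the infimum of those $\rho\in(0,1/r)$ for which some $\boldsymbol\eta\in[0,1]^r$ satisfies
$$\textstyle\sum_i\eta_i=r-1+r\rho\qquad\text{and}\qquad Q_F(\boldsymbol\eta)\le r\rho.$$
Making the inequality strict defines $\hat\rho_F$.

By [11, Lemma 2.6], $F$ is exceptional exactly when all its critical vertices have degree $r$. The neighbors of a critical vertex $u$ receive all $r$ colors in every proper coloring of $F-u$. Hence $F$ is non-exceptional exactly when the monochromatic edges of some coloring form a star with at least two edges.

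Finally, let $\beta(x)=\{x\}(1-\{x\})$ and $L(x)=x^2-x+\beta(x)$. Thus $L$ is the piecewise linear interpolation of $x(x-1)$ at the integers. The function $\beta$ is subadditive, and $\beta(x+y)<\beta(x)+\beta(y)$ when neither $x$ nor $y$ is an integer.

## 3. General Results

### 3.1. Second-Order Estimates

Consider a graph $H=K(V_1,\dots,V_r)\cup B_1\cup\dots\cup B_r$ with $\mathrm{ex}(n,F)+q$ edges, where $B_i$ is a graph on $V_i$. The edges of $B=\bigcup B_i$ are *bad*. Write
$$a_i=|V_i|-N,\qquad b_i=e(B_i),\qquad d_i=2b_i/N,\qquad m_j(B_i)=\sum_{x\in V_i}(\deg_{B_i}x)_j.$$
Call $\boldsymbol a$ *balanced* if its entries differ by at most 1, and let $\boldsymbol a^0$ be balanced. Then
$$\textstyle\sum_i b_i=q+\frac12(\|\boldsymbol a\|^2-\|\boldsymbol a^0\|^2).$$
With $\mathrm{inj}$ counting injective homomorphisms,

$$\mathrm{Aut}(F)\,\#F(H)=\sum_{\chi:V(F)\to[r]}\ \prod_{i=1}^r\mathrm{inj}\big(F[\chi^{-1}(i)],B_i\big).\tag{2}$$

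The *rank* of a coloring is the size of a spanning forest of its monochromatic edges. If $\Delta(B)=O(1)$, a coloring of rank $k$ contributes $O(n^{f-k})$ to (2).

We use one structural result of Pikhurko and Yilma [11, Inequality (12) and Case 2 in the proof of Theorem 3.5].

> **(PY)** Let $F$ be non-exceptional and let $c<\rho_F$ be a real number. If $q\le cn$ and $n$ is large, then every $H\in\mathcal H_F(n,q)$ has the above form, with $\|\boldsymbol a\|=o(n)$.

Define

$$\Phi(\boldsymbol a,\boldsymbol d)=\sum_{i=1}^r\big(a_i^2+za_id_i+\kappa d_i^2+\omega L(d_i)\big),$$

and let $\Psi(\boldsymbol a,s)$ be the minimum of $\Phi(\boldsymbol a,\boldsymbol d)$ over $\boldsymbol d\ge0$ with $\sum d_i=s$. The vector $\boldsymbol a$ ranges over those with $\sum a_i=0$ and all $N+a_i$ integral. This range depends only on $n \bmod r$. Adding the same constant to every $a_i$ does not affect comparisons between values of $\Phi$ with a common $s$.

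The terms of $\Phi$ were computed for particular graphs in [11, Section 4]. The next theorem treats them in general.

**Theorem 3.1.** *Let $F$ be non-exceptional and $q=O(n)$. Put $s=2q/N$ and $E=q+\frac{D}{4A}s^2-\frac12\|\boldsymbol a^0\|^2$. Then*
$$t_F(n,q)=c^*\big(E+\tfrac12\Psi(\boldsymbol a^0,s)+o(1)\big),$$
$$h_F(n,q)\le c^*\big(E+\tfrac12\min_{\boldsymbol a}\Psi(\boldsymbol a,s)+o(1)\big),$$
*with equality in the second line if $\limsup q/n<\rho_F$.*

*Let $H$ attain $t_F(n,q)$, or attain $h_F(n,q)$ with $\limsup q/n<\rho_F$. Then $\|\boldsymbol a\|=O(1)$, $\Delta(B)=o(n)$, and $\Phi(\boldsymbol a,\boldsymbol d)$ is within $o(1)$ of the corresponding minimum.*

*Proof.* First suppose that $\|\boldsymbol a\|=O(1)$ and $\Delta(B)=o(n)$. By (1), the number of copies with exactly one bad edge is
$$c^*\Big(q-\tfrac12\|\boldsymbol a^0\|^2+\tfrac12\sum_i(a_i^2+za_id_i)+o(1)\Big).$$
Only $o(n^2)$ pairs of bad edges are adjacent. So, by (2), the number of copies with exactly two bad edges is
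$$\frac{(1+o(1))c^*}{2A}\Big(C\sum_i\frac{m_2(B_i)}{N}+S\sum_id_i^2+D\sum_{i<j}d_id_j+o(1)\Big).$$
By convexity, $m_2(B_i)\ge(L(d_i)-o(1))N$. Therefore

$$\#F(H)\ge c^*\big(E+\tfrac12\Phi(\boldsymbol a,\boldsymbol d)-o(1)\big).\tag{3}$$

For any bounded $\boldsymbol a$ and $\boldsymbol d$, the bound (3) can be attained within $o(c^*)$. Place a copy of $K_{m,m}$ with $m=\lfloor|V_i|/2\rfloor$ on $V_i$, and let $B_i$ consist of its first $b_i$ edges, listed one perfect matching after another. Then $m_2(B_i)=(L(d_i)+o(1))N$. Also $B$ is triangle-free and has bounded degrees, so all other contributing colorings have rank at least 3. This proves both upper bounds.

Now let $H$ be optimal as in the statement. By the upper bounds, $\#F(H)\le c^*(q+O(1))$. By (PY) and (1), the copies with one bad edge number at least
$$c^*\big(q+\tfrac12\|\boldsymbol a\|^2-O(1)\big)\big(1-O((1+\|\boldsymbol a\|)/N)\big).$$
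Since $\|\boldsymbol a\|=o(N)$, this forces $\|\boldsymbol a\|=O(1)$, and these copies account for all but $O(n^{f-2})$ of $\#F(H)$. As $F$ is non-exceptional, a vertex of bad degree $\Omega(n)$ would give $\Omega(n^{f-1})$ further copies. Thus $\Delta(B)=o(n)$, and (3) applies. ∎

### 3.2. The Optimization Problem

Let $U(x)=\lambda x^2+\mu L(x)$. This function is convex, and its right derivative at 0 is 0. Define $\Phi^*$ and $\Psi^*$ like $\Phi$ and $\Psi$, with $U(d_i)$ in place of $\kappa d_i^2+\omega L(d_i)$.

**Lemma 3.2.** *The difference $\Psi(\boldsymbol a,s)-\Psi^*(\boldsymbol a,s)$ does not depend on $\boldsymbol a$.*

*Proof.* Let $w(x)=\kappa x^2+\omega L(x)-U(x)$. If $\kappa\ge0$, then $w=0$.

If $-\omega\le\kappa<0$, then $w(x)=\kappa x-\kappa\beta(x)$. Here $\Phi^*(\boldsymbol a,\cdot)$ is linear on each unit box, so it has a minimizer with at most one non-integer entry.

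If $\kappa<-\omega$, then $w(x)=(\kappa+\omega)x^2-\omega x+\omega\beta(x)$ and $U=0$. Here $\Phi^*(\boldsymbol a,\cdot)$ has a minimizer with at most one non-zero entry.

In each case $w$ is subadditive on $[0,\infty)$, so $\sum w(d_i)\ge w(s)$, with equality at the minimizer just described. The difference is therefore $w(s)$. ∎

**Lemma 3.3.** *We have $g_F(s)=|z|s-U(s)+2U(s/2)$. Also, for $x,T\ge0$,*
$$U(x+2T)-2U(x+T)+U(x)\ge U(2T)-2U(T).$$

*Proof.* We have $L'(x)=2\lfloor x\rfloor$, and $\lfloor s\rfloor-\lfloor s/2\rfloor$ counts the odd integers in $[1,s]$. This gives the identity.

For the function $x^2$, the inequality is an equality. For $L$, its left side is
$$2\int_x^{x+T}(\lfloor y+T\rfloor-\lfloor y\rfloor)\,dy.$$
The integrand has period 1 and is non-decreasing on $[0,1)$, so the integral is smallest when $x=0$. ∎

**Lemma 3.4.** *If $s<2r\sigma_F$, then every $\boldsymbol a$ that minimizes $\Psi(\boldsymbol a,s)$ is balanced.*

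*Proof.* By Lemma 3.2 we may work with $\Phi^*$. Suppose that $(\boldsymbol a,\boldsymbol d)$ minimizes it and that $k=a_2-a_1\ge2$. Put $T=(d_2-d_1)/k$. For $0\le j\le k$, let $\varphi_j$ be the value of $a^2+zad+U(d)$ at $(a,d)=(a_1+j,\,d_1+jT)$.

We have $2|T|\le s$. By Lemma 3.3,
$$\varphi_{j+1}-2\varphi_j+\varphi_{j-1}\ge 2+2zT+U(2|T|)-2U(|T|)\ge 2-g_F(2|T|)>0.$$
Hence $\varphi_1+\varphi_{k-1}<\varphi_0+\varphi_k$. Replacing the two end points by the points with $j=1$ and $j=k-1$ preserves $\sum a_i$ and $\sum d_i$ and lowers $\Phi^*$, a contradiction. ∎

**Lemma 3.5.** *Let $\hat\sigma_F<\infty$, $\varepsilon=-\mathrm{sign}(z)$ and $n\equiv2\varepsilon\pmod r$. There are values $s>2r\hat\sigma_F$, arbitrarily close to $2r\hat\sigma_F$, with $\min_{\boldsymbol a}\Psi(\boldsymbol a,s)<\Psi(\boldsymbol a^0,s)$.*

*Proof.* By concavity, every non-integer $s$ slightly above $2r\hat\sigma_F$ has $g_F(s)>2$ and $g_F'(s)>0$. Since $\lfloor s\rfloor\ge2\lfloor s/2\rfloor$,
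$$U'(s/2)\le U'(s)-U'(s/2)<|z|.$$

After a shift, $\boldsymbol a^0=(\varepsilon,\varepsilon,0,\dots,0)$. At $\boldsymbol d=(s/2,s/2,0,\dots,0)$, the first two partial derivatives of the convex function $\Phi^*(\boldsymbol a^0,\cdot)$ are equal and negative. The other right derivatives are 0. So this point is a minimizer, and
$$\Psi^*(\boldsymbol a^0,s)=2-|z|s+2U(s/2).$$
The choice $\boldsymbol a=(2\varepsilon,0,\dots,0)$ and $\boldsymbol d=(s,0,\dots,0)$ gives $4-2|z|s+U(s)$, which is smaller by $g_F(s)-2>0$. Apply Lemma 3.2. ∎

### 3.3. Proof of Theorem 1.2 for Non-exceptional Graphs

Let $c<\min(\sigma_F,\rho_F)$. Suppose that for infinitely many $n$ there are $q\le cn$ and $H\in\mathcal H_F(n,q)\setminus\mathcal T_r(n,q)$. By (PY) and Theorem 3.1, we may pass to a subsequence on which $n\bmod r$ and $\boldsymbol a$ are constant and $\boldsymbol d$ converges. The limit minimizes $\Phi$, has unbalanced $\boldsymbol a$, and has $s\le2rc$. This contradicts Lemma 3.4.

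Conversely, take $s$ as in Lemma 3.5 and $q=\lfloor sN/2\rfloor$. Theorem 3.1 gives $h_F(n,q)<t_F(n,q)$ for all large $n\equiv2\varepsilon\pmod r$. Hence $c_1(F)\le\hat\sigma_F$. The bound $c_1(F)\le\hat\rho_F$ is part of Theorem 1.1. ∎

### 3.4. Proof of Theorem 1.2 for Exceptional Graphs

Let $F_1$ be the component of $F$ with chromatic number $r+1$. We have $C=0$. Also $z=-1$, because each coloring counted by $A$ uses color 1 on $F_1$ once more than color 2 and is proper on the other components.

Fix a small $\epsilon>0$. Let $n=r\ell$, $m=\lfloor\epsilon\ell\rfloor$ and $q=\ell+m$. By Theorem 1.1, it suffices to prove that $h_F(n,q)<t_F(n,q)$ for large $\ell$. Implicit constants below do not depend on $\epsilon$.

Take parts of sizes $\ell+1,\ell-1,\ell,\dots,\ell$ and put $q+1$ bad edges into $V_1$. By (1), there are $c^*(q-\epsilon+o(1))$ copies with one bad edge. If $S=0$, let the bad graph be bipartite with bounded degrees. The other copies then number $O(\ell^{f-3})$, and we are done because $t_F(n,q)\ge qc^*$.

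Now let $S>0$. A coloring counted by $S$ has exactly one monochromatic edge in $F_1$. Permuting the colors outside $F_1$ shows that $D>0$. So any two disjoint bad edges are the only bad edges of $\Omega(\ell^{f-4})$ copies.

Let $T^*$ be $T_r(n)$ with one vertex $u\in V_1$ joined to the rest of $V_1$. Call these new edges *spokes*. For a pair $e$ inside a part and avoiding $u$, consider the copies of $F$ in $T^*+e$ that contain $e$ and a spoke. For $e\subseteq V_2$, let $\psi_1$ be their number. For $e\subseteq V_1$, let $\psi'$ count those that have a spoke meeting $e$, and let $\psi_0$ count the rest. All three numbers are $O(\ell^{f-3})$.

**Claim 3.6.** $\psi_1\ge\psi_0-o(\ell^{f-3})$.

*Proof of Claim.* Since $u$ is adjacent to all vertices, the number of copies through $e$ and $u$ is the same for both positions of $e$, up to $O(\ell^{f-4})$. Those without a spoke number $(1+o(1))c^*/\ell$ times the average of $f_1-2$ when $e\subseteq V_1$, and times the average of $f_2$ when $e\subseteq V_2$. As $z=-1$,
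$$\psi_0+\psi'=\psi_1+(1+o(1))c^*/\ell.$$

Let $e\subseteq V_1$ and take a copy in $T_r(n)+e$ that avoids $u$. In this copy, choose a neighbor $w\notin e$ of an end of $e$, and replace $w$ by $u$. The result is counted by $\psi'$. The neighbors of $w$ in the copy meet all parts except that of $w$, so each result arises at most $\ell$ times. Hence $\psi'\ge(1-o(1))c^*/\ell$. ∎

We now choose the $q+1$ bad edges in the unbalanced partition. Take $u\in V_1$ and $Y\subseteq V_1\setminus\{u\}$ with $|Y|=\lceil\ell^{2/3}\rceil$. Join $u$ to the rest of $V_1\setminus Y$. Put the other $m+|Y|+1$ bad edges inside $Y$, as a bipartite graph with maximum degree $O(\ell^{1/3})$. Call the resulting graph $H'$.

The bad edges of a copy never form a star with two or more edges. So a copy whose edges in $Y$ form such a star also contains $u$, and there are $O(\ell^{4/3}\ell^{f-4})$ such copies. There are $O(\epsilon^2\ell^{f-2})$ copies with two disjoint edges in $Y$. Thus

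$$\#F(H')\le c^*(q-\epsilon)+m\psi_0+O(\epsilon^2\ell^{f-2}).\tag{4}$$

Suppose that some $H\in\mathcal T_r(n,q)$ has $\#F(H)\le\#F(H')$. Then $H$ has only $O(\epsilon\ell^2)$ disjoint pairs of bad edges. By averaging, some bad edge $uw$ meets all but $O(\epsilon\ell)$ bad edges. The stars at $u$ and $w$ give at least $(\deg_Bu-1)(\deg_Bw-2)$ disjoint pairs. So one of these two vertices, say $u\in V_1$, has bad degree $(1-O(\epsilon))\ell$.

At least $m$ bad edges $e$ avoid $u$. For each of them, consider the copies whose bad edges are $e$ and one or more spokes. An absent spoke that does not meet $e$ destroys $O(\ell^{f-4})$ of these copies. By Claim 3.6, at least $\psi_0-O(\epsilon\ell^{f-3})$ of them are present. Hence
$$\#F(H)\ge qc^*+m\psi_0-O(\epsilon^2\ell^{f-2}).$$
For small $\epsilon$ this exceeds (4), a contradiction. ∎

## 4. Special Graphs

### 4.1. Examples

Let $F$ be a triangle with a pendant edge. Then $(A,C,S,D)=(3,2,0,2)$ and $z=-4/3$, so $\lambda=0$ and $\mu=1/3$. Also $Q_F=\eta_1\eta_2(\eta_1+\eta_2+2)/3$, which gives $\rho_F=\infty$. Theorem 1.2 yields $c_1(F)=1/2$, while $\pi_F=3/8$.

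The 7-vertex graph of [11, Section 4.2] has $g_F(s)=3s-s^2/2$ and $\rho_F=\infty$. We recover the value $(3-\sqrt5)/4$ found there.

### 4.2. Proof of Theorem 1.4

Take $5067$ disjoint copies of $K_{4,4}$, with sides $X_j$ and $Y_j$ for $j\in\mathbb Z_{5067}$. For $3125$ values of $j$, add a new edge $u_jv_j$, and join $u_j$ to $X_j$ and $v_j$ to $X_{j+1}$. For each of the other $1942$ values, add a vertex $w_j$ joined to two vertices of $X_j$ and three vertices of $Y_{j+1}$.

In a proper 2-coloring, each link forces $X_j$ and $X_{j+1}$ to have different colors. The number of links is odd. So the resulting graph $F$ is 2-critical, its critical vertices are the added ones, and $A=3125$. Deleting a critical vertex leaves a connected bipartite graph. Hence
$$Q_F(x,y)=xy^4+x^4y+\tfrac{971}{3125}(x^2y^3+x^3y^2).$$

Fix $x+y\in(1,2)$. Then $Q_F$ is a concave quadratic in $xy$, so its minimum is attained when $\max(x,y)=1$ or $x=y$. In the first case $Q_F>x+y-1$. In the second case
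$$Q_F-(x+y-1)=\tfrac{8192}{3125}x^5-2x+1.$$
This function is strictly convex for $x>0$, and it vanishes together with its derivative at $x=5/8$. Thus $\rho_F=1/8$ and $\hat\rho_F=\infty$. ∎

### 4.3. Forbidden Subgraphs in Cubic Graphs

Gurevich and Koryakov [5] proved that it is undecidable whether a finite set of Wang tiles tiles some torus $\mathbb Z_m^2$. We need this in the following form. The encoding by local conditions follows the approach of Csóka [2]; see also Bulitko [1].

**Lemma 4.1.** *From a finite set of Wang tiles one can compute a non-empty finite family $\mathcal G$ of connected 3-colorable graphs, each of maximum degree exactly 3, with the following property. A finite non-empty $\mathcal G$-free cubic graph exists if and only if the tiles tile some torus.*

*Proof.* A *tag* is a prism $C_k\square K_2$, $k\ge4$, with one edge subdivided. Assign tags of distinct orders to all pairs consisting of a tile and one of the four directions.

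The *cell* of a tile is built from a central 4-cycle. Attach a pendant vertex, called a *port*, to each vertex of the cycle, one for each direction. Join each port to the degree-2 vertex of its own copy of the corresponding tag. The ports have degree 2, and all other vertices have degree 3.

Call a cubic graph *tiled* if:

1. each vertex lies in exactly one subgraph isomorphic to a cell;
2. the third edge at each port leads to the port of opposite direction in a cell whose tile matches along that side;
3. from each cell, moving north and then east leads to the same cell as moving east and then north.

In a finite tiled graph, the moves north and east are commuting permutations of the cells. They give a doubly periodic tiling.

Conversely, a tiling of $\mathbb Z_m^2$, where we may assume $m\ge3$, gives a triangle-free cubic graph that satisfies Conditions 2 and 3. To check Condition 1, note that each tag in a copy of a cell is one side of a bridge. The only bridges are those that attach the intended tags, so the tags and ports of the copy are intended ones. Outside the tags, the only 4-cycles are the central ones. Hence the copy is an intended cell.

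The *$R$-ball* at $x$ is the rooted graph formed by the edges with an end at distance less than $R$ from $x$. Conditions 1–3 concern bounded neighborhoods. So we can compute $R\ge2$ and a list of illegal $R$-balls such that a cubic graph is tiled exactly when none of its $R$-balls is illegal.

If a cubic graph contains such a ball as a subgraph, then this subgraph is the $R$-ball at its root, since all inner vertices already have degree 3. Let $\mathcal G$ consist of the illegal balls, with $K_4$ replaced by $K_4-e$. Its members are 3-colorable by Brooks' theorem. ∎

### 4.4. The Construction for Theorem 1.3

Let $\mathcal G$ be as in Lemma 4.1. Let $v\ge4$ be the largest order of its members, and put $k=9(v+2)$. Let $\Sigma$ be the following multiset of pairs of graphs, which we call *states*.

| Row | State $(G,G')$ | Multiplicity |
|---|---|---|
| 1 | $(K_2,\emptyset)$ | 4 |
| 2 | $(K_{1,2},\emptyset)$ | 13 |
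| 3 | $(K_{1,3},\emptyset)$ | 22 |
| 4 | $(K_2,K_2)$ | 24 |
| 5 | $(K_{1,2},K_2)$ | 24 |
| 6 | $(G,\emptyset)$ for each $G\in\mathcal G$ | 1 |
| 7 | $(vK_2,K_2)$ | 1 |
| 8 | $(K_{1,k},\emptyset)$ | $3k^{3k}$ |

Rows 1–5 will produce an exact tie between a balanced and an unbalanced graph. Rows 6 and 7 will decide it, and Row 8 ensures that $\rho_F=\infty$.

We use $\mathbb Z_3$ as the set of colors. For each $\phi\in\mathbb Z_3^\Sigma$, take a set $X_\phi$ of $k$ vertices, said to have *type* $\phi$. Join $X_\phi$ completely to $X_{\phi'}$ whenever $\phi$ and $\phi'$ differ in every coordinate. A *terminal* of type $\phi$ is a further vertex joined to all of $X_{\phi+1}\cup X_{\phi+2}$.

For each state $\tau=(G,G')$, fix a proper 3-coloring $\gamma$ of the disjoint union $G\cup G'$. Represent each of its vertices $x$ by a new terminal whose type $\phi$ is given by
$$\phi(\tau)=\begin{cases}0,&x\in G,\\1,&x\in G',\end{cases}\qquad \phi(\tau')=\gamma(x)\quad(\tau'\ne\tau).$$
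Add the edges of $G\cup G'$ between these terminals. For each such $x$, also add terminals of types $\phi+1$ and $\phi+2$. Finally, add one terminal of the all-zero type. This is the graph $F$. Write $f=3M+1$.

The *state coloring* of $\tau$ gives each vertex of type $\phi$ the color $\phi(\tau)$. We use the same name for its images under permutations of the colors. Its classes have sizes $M+1,M,M$. Its monochromatic edges form $G$ in the first class and $G'$ in the second.

**Lemma 4.2.** *Every coloring of $F$ with fewer than $k/3$ monochromatic edges is a state coloring.*

*Proof.* Give $\phi$ a color that is most frequent on $X_\phi$. If two completely joined sets received the same color, there would be at least $k^2/9$ monochromatic edges. So we obtain a proper 3-coloring of the categorical power $K_3^\Sigma$. By a theorem of Greenwell and Lovász [4], every such coloring is a coordinate projection followed by a permutation of the colors.

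Each vertex of type $\phi$ is joined to all of $X_{\phi+1}\cup X_{\phi+2}$. If its color differed from that of $\phi$, it would lie in at least $k/3$ monochromatic edges. ∎

It follows that $F$ is 3-critical and non-exceptional, with
$$(A,C,S,D)=(8,26,0,48),\qquad z=-1,\qquad\kappa=-3,\qquad\omega=\tfrac{13}4.$$
Thus $\lambda=0$ and $\mu=1/4$. The function $g_F$ first reaches its maximum value 2 at $s=3$, so $\sigma_F=1/2$.

**Lemma 4.3.** $\rho_F=\infty$.

*Proof.* The ends of the edges in Row 1 and the centers of the stars in Row 8 give
$$Q_F(\boldsymbol\eta)\ge\sum_i\eta_i\prod_{j\ne i}\eta_j^k+k^{3k}(\eta_1\eta_2\eta_3)^k.$$
Let $\sum\eta_i>2$, let $\eta_1>0$ be the smallest entry, and put $\delta=2-\eta_2-\eta_3$. If $\eta_1>1/k$, then the last term exceeds 1. Otherwise
$$Q_F(\boldsymbol\eta)>\eta_1(\eta_2\eta_3)^k\ge\eta_1(1-k\delta)\ge\eta_1-\delta.$$
In both cases $Q_F(\boldsymbol\eta)>\sum\eta_i-2$. ∎

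Theorem 1.2 now gives $c_1(F)\ge1/2$.

### 4.5. Proof of Theorem 1.3

Write $n=3\ell+j$ with $j\in\{0,1,2\}$. From now on, shift $\boldsymbol a$ so that the part sizes are $n_i=\ell+a_i$.

**Claim 4.4.** *Let $s=3+\theta$ with $0\le\theta<1$. If $j\ne2$, every minimizer of $\Phi$ is balanced. If $j=2$, the minimizers are, up to permuting the parts,*

- *$\boldsymbol a=(1,1,0)$ with $\boldsymbol d=(2,1+\theta,0)$;*
- *$\boldsymbol a=(2,0,0)$ with $\boldsymbol d=(3+\theta,0,0)$.*

*Proof of Claim.* Put $e_i=d_i-2a_i$, so that $\sum e_i=s-2j$. Up to a constant,
$$\Phi=\sum_i\big(\tfrac14L(e_i)+3\beta(e_i)\big).$$
This is least exactly when all $e_i$ lie between two consecutive integers and at most one of them is not an integer. For $j=0,1,2$, this means that $\boldsymbol e$ is a permutation of $(1+\theta,1,1)$, $(1,\theta,0)$ and $(\theta-1,0,0)$, respectively.

Each of these is feasible with a balanced $\boldsymbol a$. Since $e_i<2$ and $d_i\ge0$, every minimizer has all $a_i\ge0$. The claim follows. ∎

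Let $\Pi=\prod_i(n_i)_M$ and $p(G,B_i)=\mathrm{inj}(G,B_i)/(n_i)_{|V(G)|}$, with $p(\emptyset,B_i)=1$. The state colorings contribute

$$\Pi\sum_{(G,G')\in\Sigma}\ \sum_{i\ne i'}(n_i-M)\,p(G,B_i)\,p(G',B_{i'})\tag{5}$$

to (2). If $\Delta(B)\le3$, then Row 8 contributes nothing. In that case every other contributing coloring has at least $k/3$ monochromatic edges and hence rank at least $k/9$. Together these colorings contribute $O(\ell^{f-v-2})$.

Let $\Lambda$ be the contribution of Rows 1–5. For fixed part sizes, it is a polynomial with non-negative coefficients in the numbers $m_1(B_i),m_2(B_i),m_3(B_i)$. By convexity, it is at least its value $\Lambda(\boldsymbol b)$ on *almost regular* degree sequences with the same edge counts, that is, sequences whose terms differ by at most 1. If some $B_i$ is not almost regular, Row 2 gives an excess of $\Omega(\ell^{f-3})$.

Let $\nu_i$ be the sum of the two smallest terms of the $i$-th almost regular sequence. Raising $b_i$ by 1 raises $m_1$ by 2 and $m_2$ by $2\nu_i$. By (5), it raises $\Lambda(\boldsymbol b)$ by a quantity independent of $i$, plus

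$$16\,\Pi\,\ell^{-2}(\delta_i+o(1)),\qquad\text{where}\quad\delta_i=-a_i-6d_i+\tfrac{13}4\nu_i.\tag{6}$$

The three terms of $\delta_i$ come from Rows 1, 4 and 2, respectively.

For the next two claims, let $n=3\ell+2$ and $y=2q-3\ell-4$.

**Claim 4.5.**

*(a) Let $\boldsymbol a=(2,0,0)$ and $\boldsymbol d\to(3+\theta,0,0)$, where $0\le\theta<1$. If $\boldsymbol b\ne(q+1,0,0)$, then $\Lambda(\boldsymbol b)\ge\Lambda(q+1,0,0)+\Omega(\ell^{f-3})$.*

*(b) Let $y=0$, $\boldsymbol a=(1,1,0)$ and $\boldsymbol d\to(2,1,0)$. Then $\Lambda(\boldsymbol b)\ge\Lambda(\boldsymbol b^*)$, where $\boldsymbol b^*=(\ell+1,\ell/2+1,0)$.*

*Proof of Claim.* (a) Here $\nu_1\le6$, so $\delta_1\le-1/2+o(1)$, while $\delta_2,\delta_3=o(1)$. By (6), each edge moved into $V_1$ lowers $\Lambda(\boldsymbol b)$ by $\Omega(\ell^{f-3})$.

(b) If $b_1<b_1^*$, then $\nu_1\le2$. If $b_2<b_2^*$, then $\nu_2\le1$. So $b_i<b_i^*$ implies $\delta_i\le-15/4+o(1)$.

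If $b_1\ge b_1^*$, then $\nu_1\ge4$. If $b_2\ge b_2^*$, then $\nu_2\ge2$. So $b_i\ge b_i^*$ implies $\delta_i\ge-1/2-o(1)$. Thus each move of an edge towards $\boldsymbol b^*$ lowers $\Lambda(\boldsymbol b)$. ∎

We define a graph $H_0\in\mathcal T_3(n,q)$ with $\boldsymbol a=(1,1,0)$ and $B_3$ empty. For $-1\le y\le\ell-2$, let $B_1$ be a cycle through all of $V_1$, and let $B_2$ have $y+1$ vertices of degree 2 and all others of degree 1. For $y<-1$ with $|y|=o(\ell)$, start from the graph for $y'\in\{0,-1\}$ with $y'\equiv y\pmod2$, and delete $(y'-y)/2$ disjoint edges of the cycle.

Let $W=8(\ell+1)_M(\ell)_M^2=\Theta(\ell^{f-1})$. Let $W\Lambda_0(y)$ be the value of $\Lambda$ on $H_0$, and let $W\Lambda_1(y)=\Lambda(q+1,0,0)$ for $\boldsymbol a=(2,0,0)$.

**Claim 4.6.** *We have $\Lambda_1(0)=\Lambda_0(0)$. For $y\ne0$ in the above range, $\Lambda_1(y)-\Lambda_0(y)=\Omega(\ell^{-3})$, and the difference is positive.*

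*Proof of Claim.* For $\boldsymbol a=(2,0,0)$ we have $8\Pi(n_1-M)=(\ell+2)W$. So (5) gives
$$\Lambda_1=\frac{m_1}{\ell+1}+\frac{13}{4}\cdot\frac{m_2}{(\ell+1)\ell}+\frac{11}{2}\cdot\frac{m_3}{(\ell+1)\ell(\ell-1)}.$$
Here $(m_1,m_2,m_3)=(\ell+2)(3,6,6)+y(1,6,18)$ for $y\ge0$. For $y\le0$, the last vector is replaced by $(1,4,6)$.

For $\boldsymbol a=(1,1,0)$ we have $8\Pi(n_i-M)=(\ell+1)W$ for $i=1,2$. With primes referring to $B_2$,
$$\Lambda_0=\frac{m_1+m_1'}{\ell}+\frac{13}4\cdot\frac{m_2+m_2'}{\ell(\ell-1)}+\frac{6m_1m_1'}{(\ell+1)\ell^2}+\frac{3(m_2m_1'+m_1m_2')}{(\ell+1)\ell^2(\ell-1)}.$$
For $y\ge-1$ we have $m_1=m_2=2(\ell+1)$, $m_1'=\ell+2+y$ and $m_2'=2(y+1)$.

Substituting $y=0$ gives the following identity of rational functions:
$$\Lambda_1(0)=\Lambda_0(0)=\frac{3(\ell+2)(2\ell+9)}{2\ell(\ell-1)}.$$

For $y\ge0$, both $\Lambda_1$ and $\Lambda_0$ are linear in $y$. Up to $O(\ell^{-4})$, their slopes are
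$$\ell^{-1}+\tfrac{37}2\ell^{-2}+\tfrac{161}2\ell^{-3}\qquad\text{and}\qquad\ell^{-1}+\tfrac{37}2\ell^{-2}+\tfrac{49}2\ell^{-3},$$
respectively. The second slope also applies on $[-1,0]$.

For $y\le0$, the slope of $\Lambda_1$ is $\ell^{-1}+12\ell^{-2}+O(\ell^{-3})$. Each deleted cycle edge lowers $y$ by 2, $m_1$ by 2 and $m_2$ by 4. It therefore lowers $\Lambda_0$ by $2\big(\ell^{-1}+\frac{25}2\ell^{-2}+O(\ell^{-3})\big)$. The claim follows. ∎

**Case 1: the tiles tile a torus.** Let $J$ be a finite $\mathcal G$-free cubic graph. Let $\ell+2$ be a large multiple of $|V(J)|$, so that $\ell$ is even, and take $q=3\ell/2+2$. Then $y=0$.

Let $H_1$ have $\boldsymbol a=(2,0,0)$, with $B_1$ a disjoint union of copies of $J$ and $B_2,B_3$ empty. Rows 6–8 contribute nothing, so
$$\mathrm{Aut}(F)\,\#F(H_1)=W\Lambda_1(0)+O(\ell^{f-v-2}).$$

Let $H$ attain $t_F(n,q)$. By Theorem 3.1 and Claim 4.4, we may assume that $\boldsymbol a=(1,1,0)$, $\boldsymbol d\to(2,1,0)$ and $\Delta(B)=o(n)$. By Claim 4.5(b), Rows 1–5 contribute at least $W\Lambda_0(0)$. The graph $B_1$ has $\Omega(\ell^v)$ matchings of size $v$, and $B_2$ has $\Omega(\ell)$ edges. So Row 7 contributes $\Omega(\ell^{f-v-1})$.

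By Claim 4.6, $\#F(H_1)<t_F(n,q)$ for infinitely many $n$. Hence $c_1(F)=1/2$.

**Case 2: the tiles tile no torus.** Suppose that $c_1(F)<2/3$. Then there is a sequence of graphs $H\in\mathcal H_F(n,q)\setminus\mathcal T_3(n,q)$ with $6q/n\to s<4$. By Lemma 4.3, both (PY) and Theorem 3.1 apply.

By Lemma 3.4 and Claim 4.4, we may assume that $s\ge3$, $n=3\ell+2$, $\boldsymbol a=(2,0,0)$ and $\boldsymbol d\to(s,0,0)$. The graph $H_0$ has maximum bad degree 2, so Rows 6 and 8 contribute nothing to it. Thus
$$\mathrm{Aut}(F)\,\#F(H_0)=W\Lambda_0(y)+O(\ell^{f-v-1}).$$

Suppose first that $y\ne0$, or $B_2\cup B_3$ has an edge, or $B_1$ is not almost regular. By Claims 4.5(a) and 4.6, Rows 1–5 contribute at least $W\Lambda_0(y)+\Omega(\ell^{f-4})$ for $H$.

Otherwise $B_1$ is cubic, and so it contains a member of $\mathcal G$. Then Rows 1–5 contribute $W\Lambda_0(0)$, and Row 6 contributes $\Omega(\ell^{f-v})$.

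Since $v\ge4$, in both cases $\#F(H)>\#F(H_0)$. This contradicts the optimality of $H$. Hence $c_1(F)\ge2/3$, and the undecidability follows from [5]. ∎

## Glossary

- $A,C,S,D$: counts of colorings with one or two monochromatic edges. Section 2.
- $c^*$: the number of copies created by one extra edge when all parts have size $n/r$. Section 2.
- $c_1(F)$: the threshold for $h_F=t_F$. Section 1.
- $g_F,\sigma_F,\hat\sigma_F$: the gain from unbalancing two parts, and the thresholds it defines. Section 1.
- $L,\beta$: the interpolation of $x(x-1)$, and its periodic term. Section 2.
- $Q_F,\rho_F,\hat\rho_F$: the cost of one atypical vertex, and the thresholds it defines. Section 2.
- $z,\kappa,\omega,\lambda,\mu$: the second-order coefficients. Section 2.
- $\Phi,\Psi$: the second-order cost and its minimum over $\boldsymbol d$. Section 3.1.
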